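# $L^2$-gradient flows for self-repulsive energies of knots and submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of the $L^2$-gradient flow, for all initial data of finite energy, for O'Hara's potentials $E^{\alpha,p}$, for generalised integral Menger curvatures and tangent-point energies of knots, and for the tangent-point energy of closed submanifolds of any dimension and codimension. The flow preserves the isotopy class and subconverges to a critical point. For the non-degenerate Menger and tangent-point energies of knots it is unique, smooth for positive times, and convergent. The proof combines minimising movements with compactness in a space slightly smaller than the energy space.

## 1 Introduction

A natural way to simplify a knotted curve or surface is to let it descend along an energy that blows up at self-intersections. The most geometric descent is the $L^2$-gradient flow, whose normal velocity is the force exerted by the energy. It has been understood for only a few of the standard energies.

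The oldest of these energies are O'Hara's *potentials* [19] for curves $f:\mathbb R/\mathbb Z\to\mathbb R^n$,
$$E^{\alpha,p}(f):=\iint\Big(\frac1{|f(x)-f(y)|^\alpha}-\frac1{d_f(x,y)^\alpha}\Big)^p|f'(x)||f'(y)|\,dx\,dy,\tag{1.1}$$
where $d_f$ is the intrinsic distance. He [14] proved short-time existence of the $L^2$-flow for $E^{2,1}$. Blatt [5] proved long-time existence and convergence for $E^{\alpha,1}$ with $2<\alpha<3$. For $p>1$ the Euler–Lagrange operator degenerates [7].

A second group consists of *curvature energies*. These are the generalised integral Menger curvatures [9]
$$\operatorname{intM}^{(p,q)}(f):=\iiint\frac{|(f(y)-f(x))\wedge(f(z)-f(x))|^q\,|f'(x)||f'(y)||f'(z)|}{\big(|f(y)-f(x)|\,|f(z)-f(x)|\,|f(z)-f(y)|\big)^p}\,dx\,dy\,dz\tag{1.2}$$
and the generalised tangent-point energies [8]
$$\operatorname{TP}^{(p,q)}(f):=\iint_{M^2}\frac{|P_f^\perp(x)(f(y)-f(x))|^q}{|f(y)-f(x)|^p}\,J_f(x)J_f(y)\,dx\,dy.\tag{1.3}$$
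In (1.3), $f$ may be an embedding of any closed $m$-dimensional manifold $M$, with Jacobian $J_f$ and normal projection $P_f^\perp$. The classical energies correspond to $p=q$ in (1.2) and to $p=2q$ in (1.3). The latter was analysed for general $m$ in [21, 4, 16], and it drives the numerical untangling of surfaces in [23].

For curves there is a good theory of flows in *stronger* metrics. Matt, Steenebrügge and von der Mosel [18] obtained long-time Banach gradient flows for all three families, penalised by a logarithmic strain. Hilbert gradient flows and their asymptotics are treated in [15, 13, 11]. One can also add the bending energy as a leading term [17]. As noted in [18], the $L^2$-flow of (1.2) and (1.3) was open. To our knowledge there is still no existence result for it, even for short times. The same applies to (1.1) with $p>1$, and to any flow of (1.3) with $m\ge2$.

We solve this existence problem. Our starting point is the idea of [18] to run minimising movements in a space $\mathcal C_\varepsilon$ that embeds compactly into the energy space $\mathcal B$. On $\mathcal C_\varepsilon$ the first variation is weakly continuous. In [18] the bound in $\mathcal C_\varepsilon$ is built into the metric, which is impossible for an $L^2$-flow. We show that the bound holds anyway: *invariance under reparametrisation forces the $L^2$-slope to control the $\mathcal C_\varepsilon$-norm* (Proposition 3.3). A strain penalty would change the evolution law. We therefore control the parametrisation by writing the solution as a graph over a smooth submanifold, as Blatt, Hopper and Vorderobermeier [6] did for $p$-elastic curves.

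Let $M$ be closed, connected and smooth, with $M=\mathbb R/\mathbb Z$ if $m=1$. Let $\mathrm{Emb}$ be the set of $C^1$-embeddings $M\to\mathbb R^n$. Given an energy $\mathcal E$ and $\lambda>0$, we fix the scale by setting
$$\mathcal F(f):=\mathcal E(f)+\lambda\int_MJ_f\,dx .$$
This depends only on $\Sigma=f(M)$. Its first variation is $\delta\mathcal F(\Sigma)(X):=\frac d{d\tau}\big|_{\tau=0}\mathcal F((\mathrm{id}+\tau X)(\Sigma))$.

A *solution of the $L^2$-gradient flow* is a map $f\in C^0([0,\infty),C^1)\cap H^1_{\rm loc}([0,\infty),L^2)$ with values in $\mathrm{Emb}$ and with locally bounded energy, such that $\Sigma_t:=f(t)(M)$ and $V:=P_f^\perp\partial_tf$ satisfy, for almost every $t$,
$$\int_M\langle V,X\circ f\rangle\,J_f\,dx=-\delta\mathcal F(\Sigma_t)(X)\qquad\text{for all }X\in C_c^\infty(\mathbb R^n,\mathbb R^n).\tag{1.4}$$

**Theorem 1.1 (Long-time existence).** *Let $\mathcal E$, $s$, $\varrho$ be given by one of the following alternatives.*

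1. *$m=1$, $\mathcal E=E^{\alpha,p}$ with $p\ge1$ and $2<\alpha p<2p+1$, and $(s,\varrho)=(\frac{\alpha p-1}{2p},2p)$.*
2. *$m=1$, $\mathcal E=\operatorname{intM}^{(p,q)}$ with $q>1$ and $\frac23q+1<p<q+\frac23$, and $(s,\varrho)=(\frac{3p-2}q-2,q)$.*
3. *$m=1$, $\mathcal E=\operatorname{TP}^{(p,q)}$ with $q>1$ and $q+2<p<2q+1$, and $(s,\varrho)=(\frac{p-1}q-1,q)$.*
4. *$1\le m<n$, $\mathcal E=\operatorname{TP}^{(2q,q)}$ with $q>2m$, and $(s,\varrho)=(1-\frac mq,q)$.*

*Then every embedding of finite energy is the initial value of a solution of (1.4) with the following properties.*

*(a) For $t_0=0$ and for almost every $t_0>0$, and for all $t>t_0$,*
$$\mathcal F(\Sigma_t)+\int_{t_0}^t\!\!\int_M|V|^2J_f\,dx\,dt'\le\mathcal F(\Sigma_{t_0}).\tag{1.5}$$

*(b) For almost every $t$, $\Sigma_t$ has a parametrisation of class $W^{1+s+\varepsilon,\varrho}$, where $\varepsilon>0$ is as in Section 2.1.*

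*(c) There are $t_j\to\infty$ such that translates of $\Sigma_{t_j}$, suitably parametrised, converge in $W^{1+s,\varrho}$ to a critical point $\Sigma_\infty$ of $\mathcal F$. All $\Sigma_t$, and $\Sigma_\infty$, are ambient isotopic to $\Sigma_0$.*

When the operator does not degenerate we obtain much more.

**Theorem 1.2 (The non-degenerate case).** *Let $m=1$, and let $\mathcal E=\operatorname{TP}^{(p,2)}$ with $4<p<5$, or $\mathcal E=\operatorname{intM}^{(p,2)}$ with $\frac73<p<\frac83$. Then the curves $\Sigma_t$ of any solution are uniquely determined by $\Sigma_0$. They form a $C^\infty$-family for $t>0$, and (1.5) holds with equality for all $0\le t_0<t$. As $t\to\infty$, the curves $\Sigma_t$, suitably parametrised, converge in $W^{1+s,2}$ to a critical point.*

**Remark 1.3.**

1. Alternatives 1–3 cover the entire parameter range of [18]. They include the classical Menger curvature for $p>3$ and the classical tangent-point energy for $q>2$.
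2. Theorem 1.2 is the counterpart of Blatt's theorem [5] for the curvature energies. Its initial curve need only have finite energy.
3. Outside the cases of Theorem 1.2 we do not prove uniqueness, smoothness, or equality in (1.5).

Section 2 introduces the spaces and charts. Section 3 proves an abstract existence theorem under three assumptions on $\mathcal F$, and Section 4 verifies them. Section 5 contains the proof of Theorem 1.2. Two facts on Sobolev–Slobodeckiĭ spaces are recorded in the appendix.

## 2 Preliminaries

### 2.1 The energy space and a smaller space

Fix a Riemannian metric on $M$. Let $s\in(0,1)$ and $\varrho>1$ satisfy $\beta:=s-m/\varrho>0$, as they do in Theorem 1.1. Put $\bar\varrho:=\max\{2,\varrho\}$, fix $0<\varepsilon<\min\{1-s,\beta/\bar\varrho\}$, and set
$$\mathcal B:=W^{1+s,\varrho}(M,\mathbb R^n),\qquad\mathcal C_\varepsilon:=W^{1+s+\varepsilon,\varrho}(M,\mathbb R^n).$$
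Then $\mathcal B\hookrightarrow C^{1,\beta}$, and the embeddings $\mathcal C_\varepsilon\hookrightarrow\mathcal B\hookrightarrow C^1$ are compact. Writing $\|\cdot\|_2$ for the $L^2$-norm, we therefore have, for every $\sigma>0$,
$$\|\eta\|_{C^1}\le\sigma\|\eta\|_{\mathcal B}+C_\sigma\|\eta\|_2,\qquad\|\eta\|_{\mathcal B}\le\sigma\|\eta\|_{\mathcal C_\varepsilon}+C_\sigma\|\eta\|_2.\tag{2.1}$$

### 2.2 Graph charts

A smooth subbundle $N\subset M\times\mathbb R^n$ is *transversal* to $f_*\in\mathrm{Emb}$ if $N_x\oplus df_*(T_xM)=\mathbb R^n$ for all $x$. One obtains such a bundle by smoothing the normal bundle. Let $\Pi_x$ be the orthogonal projection onto $N_x$.

**Lemma 2.1.** *Let $N$ be transversal to $f_*$, and let $\mathcal U$ be an open $C^1$-ball centred at $f_*$. There are $\delta>0$ and a smooth embedding $f_\circ$ such that*

1. *$\Psi(x,v):=f_\circ(x)+v$ is an embedding of $\{v\in N:|v|\le3\delta\}$;*
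2. *$\mathcal U$ contains every $f$ with $\|f-f_\circ\|_{C^1}\le3\delta$;*
3. *every $f$ in some $C^1$-neighbourhood of $f_*$ is a reparametrisation of $f_u:=f_\circ+u$, where $u$ is a section of $N$ with $\|u\|_{C^1}<\delta/4$.*

*Proof.* The $C^1$-map $(x,v)\mapsto f_*(x)+v$ is injective on the zero section and has invertible differential there. So it embeds $\{|v|\le3\delta\}$ for small $\delta$. We may assume that the radius of $\mathcal U$ exceeds $4\delta$. Embeddings are open in $C^1$, so 1 and 2 hold for all smooth $f_\circ$ near $f_*$. As $f_\circ\to f_*$ and $f\to f_*$, the map $\Psi^{-1}\circ f$ tends to the zero section in $C^1$. This gives 3. ∎

We call $(f_\circ,N,\delta)$ a *chart*. Let $\pi$ be the base component of $\Psi^{-1}$, and put $\mathcal K:=\{u\in C^1(M,N):\|u\|_{C^1}\le\delta\}$. For $u\in\mathcal K$, the fibres $N_x$ are uniformly transversal to $f_u$. Hence
$$\langle\xi,\eta\rangle_u:=\int_M\langle P_{f_u}^\perp\xi,P_{f_u}^\perp\eta\rangle\,J_{f_u}\,dx$$
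defines a norm $\|\cdot\|_u$ on sections of $N$ that is uniformly equivalent to $\|\cdot\|_2$. Let $Q_u(x)$ be the projection onto $N_x$ along $df_u(T_xM)$. Then $P_{f_u}^\perp Q_u=P_{f_u}^\perp$.

**Lemma 2.2.** *Let $I$ be a compact interval. Let $f\in C^0(I,C^1)\cap H^1(I,L^2)$ be a family of embeddings with $f(t)(M)=f_{u(t)}(M)$ and $u(t)\in\mathcal K$. Then $u\in C^0(I,C^1)\cap H^1(I,L^2)$, and $f$ and $f_u$ have the same normal velocity.*

*Proof.* The maps $g_t:=\pi\circ f(t)$ form a continuous family of $C^1$-diffeomorphisms, and $f(t)=f_{u(t)}\circ g_t$. Thus $u\in C^0(I,C^1)$ and
$$f(t')-f(t)=\big[f_{u(t')}\circ g_{t'}-f_{u(t')}\circ g_t\big]+(u(t')-u(t))\circ g_t .$$
The bracket is pointwise $O(|f(t')-f(t)|)$, which gives $u\in H^1(I,L^2)$. Its component normal to $\Sigma_t$ is uniformly $o(|f(t')-f(t)|)$ as $t'\to t$. This gives the last claim. ∎

## 3 $L^2$-gradient flows for abstract self-repulsive energies

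**Assumptions on the energy $\mathcal F:\mathrm{Emb}\to[0,\infty]$.**

**(E1)** $\mathcal F(f)$ depends only on $f(M)$ and is invariant under translations. It is finite and of class $C^1$ on $\mathrm{Emb}\cap\mathcal B$ **(differentiability)**.

**(E2)** Every sequence of bounded energy has a subsequence which, after translations and reparametrisations, converges in $C^1$ to an embedding **(compactness)**.

**(E3)** For every $f_*\in\mathrm{Emb}$ and every transversal $N$ there is a $C^1$-ball $\mathcal U\subset\mathrm{Emb}$, centred at $f_*$, on which
$$\mathcal F(f)=G(f)+\int_Z|L(f)Rf|^\varrho\,d\nu\tag{3.1}$$
**(convex leading term)**. Here $(Z,\nu)$ is a measure space, $H$ and $H'$ are Hilbert spaces, and:

- $G$ is Lipschitz with respect to the $C^1$-norm;
- $R$ maps $C^1$ linearly to measurable $H$-valued functions, and is bounded from $\mathcal B$ to $L^\varrho(\nu;H)$;
- $L:\mathcal U\to L^\infty(\nu;\mathcal L(H,H'))$ is of class $C^1$, with $L$ and $DL$ bounded;
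- for $f\in\mathcal U$ and $\eta\in C^1(M,N)$,
$$\|\eta\|_{\mathcal B}\le C\big(\|L(f)R\eta\|_{L^\varrho(\nu)}+\|\eta\|_{C^1}\big),\tag{3.2}$$
where the left side is $\infty$ if $\eta\notin\mathcal B$.

**Theorem 3.1.** *Under (E1)–(E3), the conclusions of Theorem 1.1 hold for $\mathcal F$.*

From now on, charts are built from the balls $\mathcal U$ in (E3). We write $\mathcal F(u):=\mathcal F(f_u)$. Constants may depend on the chart and on an energy bound $\Lambda$.

By (3.1) and (3.2), $\mathcal F(u)\le\Lambda$ implies $\|u\|_{\mathcal B}\le C$ for $u\in\mathcal K$. So every submanifold of finite energy has a parametrisation $f\in\mathcal B$, and its first variation is $\delta\mathcal F(\Sigma)(X)=D\mathcal F(f)(X\circ f)$. Formula (3.1) also shows that $D\mathcal F$ is bounded on $\mathcal B$-bounded subsets of $\mathcal U$. Finally, $\mathcal F$ is lower semicontinuous on $\mathcal K$ under $C^1$-convergence. Indeed, along a convergent sequence of bounded energy, $Rf_u$ converges weakly and $L(f_u)$ converges in norm.

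**Lemma 3.2.** *Let $u,w$ be sections of $N$ with $C^1$-norm at most $2\delta$ and $\mathcal B$-norm at most $K$. Then, with constants depending also on $K$,*
$$\mathcal F(w)\ge\mathcal F(u)+D\mathcal F(u)(w-u)+c\|w-u\|_{\mathcal B}^{\bar\varrho}-C\|w-u\|_{C^1}.\tag{3.3}$$

*Proof.* Put $\eta:=w-u$, $a:=L(f_u)Rf_u$ and $b:=L(f_u)Rf_w$. The bounds on $G$ and $DL$ give
$$\mathcal F(w)-\mathcal F(u)=\int(|b|^\varrho-|a|^\varrho)\,d\nu+O(\|\eta\|_{C^1}),$$
$$D\mathcal F(u)\eta=\varrho\int|a|^{\varrho-2}\langle a,b-a\rangle\,d\nu+O(\|\eta\|_{C^1}).$$
Pointwise,
$$|b|^\varrho-|a|^\varrho-\varrho|a|^{\varrho-2}\langle a,b-a\rangle\ge c(|a|+|b|)^{\varrho-2}|b-a|^2 .$$
The integral of the right side is at least $c\|b-a\|_{L^\varrho(\nu)}^{\bar\varrho}$. For $\varrho<2$ this follows from Hölder's inequality and the bound $K$. Since $b-a=L(f_u)R\eta$, we conclude by (3.2). ∎

For $u\in\mathcal K\cap\mathcal B$, define the *slope* $S(u)\in[0,\infty]$ as the least number such that $|D\mathcal F(u)\eta|\le S(u)\|\eta\|_2$ for all sections $\eta\in\mathcal B$ of $N$. The next proof adapts the variational difference quotient method of Savaré [20], with reparametrisations in place of translations.

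**Proposition 3.3 (The slope controls the smaller norm).** *If $u\in\mathcal K$ and $\mathcal F(u)\le\Lambda$, then*
$$\|u\|_{\mathcal C_\varepsilon}\le C(1+S(u))^{1/\bar\varrho}.$$

*Proof.* Let $\psi_h$ be the flow of a smooth vector field on $M$, and define the section $u_h:=\Pi\,(u\circ\psi_h)$. Since $u\circ\psi_h=(\Pi\circ\psi_h)(u\circ\psi_h)$, we have
$$u_h-u\circ\psi_h=(\Pi-\Pi\circ\psi_h)(u\circ\psi_h).$$
As $\Pi$ and $f_\circ$ are smooth and $\|u\|_{\mathcal B}\le C$, it follows that
$$\|u_h-u\circ\psi_h\|_{\mathcal B}+\|f_{u_h}-f_u\circ\psi_h\|_{\mathcal B}\le C|h|.\tag{3.4}$$
The $C^{1,\beta}$-bound on $u$ gives $\|u_h-u\|_2\le C|h|$ and $\|u_h-u\|_{C^1}\le C|h|^\beta$. So there is $h_0>0$, independent of $u$, such that for $|h|\le h_0$ we have $\|u_h\|_{C^1}\le2\delta$ and $f_u\circ\psi_h\in\mathcal U$.

By (E1), $\mathcal F(f_u\circ\psi_h)=\mathcal F(u)$. Hence (3.4) and the bound on $D\mathcal F$ yield $\mathcal F(u_h)\le\mathcal F(u)+C|h|$. Lemma 3.2 with $w=u_h$ now gives
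$$c\|u_h-u\|_{\mathcal B}^{\bar\varrho}\le C|h|+CS(u)|h|+C|h|^\beta .$$
Using (3.4) once more,
$$\|u\circ\psi_h-u\|_{\mathcal B}\le C(1+S(u))^{1/\bar\varrho}|h|^{\beta/\bar\varrho}.$$
Choose finitely many vector fields such that near each point $m$ of them are coordinate fields. Localise with a partition of unity and apply Lemma A.2. ∎

Suppose a solution of (1.4) is written in a chart as in Lemma 2.2. For a smooth section $\eta$, test with a field $X$ that equals $\eta\circ\pi$ near $\Sigma_t$. By density we obtain, for almost every $t$,
$$\langle\dot u,\eta\rangle_u=-D\mathcal F(u)\eta\quad\text{for all sections }\eta\in\mathcal B,\qquad\text{hence}\quad S(u)\le C\|\dot u\|_u.\tag{3.5}$$
Note that $\|\dot u\|_u^2=\int_M|V|^2J_f\,dx$.

*Proof of Theorem 3.1.* Put $\Lambda:=\mathcal F(\Sigma_0)$.

**Step 1: Finitely many charts suffice.** Since $C^1$ is separable, countably many of the neighbourhoods in Lemma 2.1 cover $\mathrm{Emb}$. We claim that finitely many of them cover $\{\mathcal F\le\Lambda\}$, up to translations and reparametrisations. Otherwise, choose for each $k$ a submanifold not covered by the first $k$ neighbourhoods. This sequence contradicts (E2).

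Fix one of the finitely many charts, and a section $u_0$ with $\|u_0\|_{C^1}<\delta/4$ and $\mathcal F(u_0)\le\Lambda$.

**Step 2: Minimising movements.** Let $h>0$. Given $u_{k-1}$, the functional
$$w\mapsto\mathcal F(w)+\tfrac1{2\tau}\|w-u_{k-1}\|_{u_{k-1}}^2\tag{3.6}$$
attains its minimum on $\mathcal K$ for every $\tau>0$, because its sublevel sets are compact in $C^1$. Let $u_k$ be a minimiser for $\tau=h$. For $t=(k-1)h+\tau$ with $\tau\in(0,h]$, let $\tilde u_h(t)$ be a minimiser of (3.6), and set
$$\bar u_h:=u_k,\qquad\underline u_h:=u_{k-1},\qquad v_h:=\frac{u_k-u_{k-1}}h,\qquad\tilde v_h:=\frac{\tilde u_h-u_{k-1}}\tau .$$
De Giorgi's identity [1, Theorem 3.1.4] states that
$$\mathcal F(u_k)+\frac12\int_{(k-1)h}^{kh}\big(\|v_h\|_{\underline u_h}^2+\|\tilde v_h\|_{\underline u_h}^2\big)\,dt=\mathcal F(u_{k-1}).\tag{3.7}$$
Thus $\int\|v_h\|_2^2\,dt\le C$. All three interpolants have energy at most $\Lambda$, and
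$$\|\bar u_h(t)-\bar u_h(t')\|_2\le C(|t-t'|+h)^{1/2},\qquad\|\bar u_h-\underline u_h\|_2+\|\tilde u_h-\underline u_h\|_2\le Ch^{1/2}.$$
By (2.1) there is $T>0$, depending only on the chart and on $\Lambda$, such that they have $C^1$-norm at most $\delta/2$ for $t,h\le T$. So the constraint $w\in\mathcal K$ is inactive up to time $T$.

**Step 3: Euler–Lagrange equations.** Let $w$ be one of these minimisers, and put $v:=(w-u_{k-1})/\tau$. Variation within the chart gives
$$D\mathcal F(w)\eta=-\langle v,\eta\rangle_{u_{k-1}}\quad\text{for all sections }\eta\in\mathcal B,\qquad\text{hence}\quad S(w)\le C\|v\|_2.\tag{3.8}$$

General ambient fields $X$ need a separate argument, because $Q_w(X\circ f_w)$ need not lie in $\mathcal B$. For small $|\sigma|$, the embedding $f^\sigma:=f_w+\sigma X\circ f_w$ is a reparametrisation of $f_{w^\sigma}$ with $w^\sigma\in\mathcal K$. Explicitly, $f_{w^\sigma}(y)=f^\sigma(x_\sigma(y))$, where $\pi(f^\sigma(x_\sigma(y)))=y$. By the implicit function theorem, $w^\sigma(y)$ is of class $C^1$ in $(\sigma,y)$. Its $\sigma$-derivative at $0$ lies in $N_y$ and differs from $X(f_w(y))$ by a tangent vector. So it equals $Q_w(X\circ f_w)(y)$. Since $\mathcal F(w^\sigma)=\mathcal F(f^\sigma)$, minimality yields
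$$D\mathcal F(f_w)(X\circ f_w)=-\langle v,Q_w(X\circ f_w)\rangle_{u_{k-1}}.\tag{3.9}$$

**Step 4: Passage to the limit.** By Step 2, (2.1) and the Arzelà–Ascoli theorem, along a sequence $h\to0$ the three interpolants converge in $C^1$, uniformly on $[0,T]$, to some $u\in C^0([0,T],C^1)\cap H^1([0,T],L^2)$. Moreover $v_h\rightharpoonup\dot u$ in $L^2([0,T],L^2)$.

By (3.8) and Proposition 3.3, $\bar u_h$ is bounded in $L^2([0,T],\mathcal C_\varepsilon)$. Hence $u$ lies in this space, which will give (b). By (2.1), $\bar u_h\to u$ in $L^2([0,T],\mathcal B)$. After passing to a subsequence,
$$\bar u_h(t)\to u(t)\quad\text{in }\mathcal B\text{ for almost every }t.\tag{3.10}$$

Multiply (3.9), with $w=\bar u_h(t)$, by a test function of $t$ and integrate. The left side converges by (3.10), (E1) and dominated convergence. On the right side, $v_h$ converges weakly and the remaining coefficients converge uniformly. Since $P^\perp_{f_u}Q_u=P^\perp_{f_u}$, we obtain (1.4) for $f_u$. We do this first for a countable family of fields $X$ that is locally dense in $C^2$, and then for all $X$ by continuity.

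**Step 5: Dissipation.** Fix $t$ such that (3.5) holds. Consider a subsequence along which $\|\tilde v_h(t)\|_2$ is bounded. By (3.8), Proposition 3.3 and the compact embedding, $\tilde u_h(t)\to u(t)$ in $\mathcal B$. Comparing (3.8) with (3.5) shows that $\tilde v_h(t)\rightharpoonup\dot u(t)$. Therefore
$$\liminf_{h\to0}\|\tilde v_h(t)\|_{\underline u_h(t)}\ge\|\dot u(t)\|_{u(t)}\quad\text{for almost every }t.$$
Summing (3.7) gives, with $\bar u_h(0):=u_0$,
$$\mathcal F(\bar u_h(t))+\frac12\int_{t_0+h}^t\big(\|v_h\|_{\under line u_h}^2+\|\tilde v_h\|_{\underline u_h}^2\big)\,dt'\le\mathcal F(\bar u_h(t_0)).$$
The right side converges to $\mathcal F(u(t_0))$ for $t_0=0$ and, by (3.10), for almost every $t_0$. Lower semicontinuity and Fatou's lemma now give (1.5) on $[0,T]$.

**Step 6: Large times.** Let $T$ be the least of the times obtained for the finitely many charts. Since $\mathcal F(\Sigma_T)\le\Lambda$, we can restart at $T,2T,\dots$. Composing with a fixed $C^1$-diffeomorphism of $M$ at each restart, we obtain a solution on $[0,\infty)$ with the prescribed initial embedding. It satisfies (a) and (b). It is a continuous path in $\mathrm{Emb}$, so it preserves the ambient isotopy class.

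By (1.5) there are times $t_j\to\infty$ at which (1.4) holds and $\int_M|V|^2J_f\,dx\to0$. After translating and passing to a subsequence, $\Sigma_{t_j}=f_{u_j}(M)$ in a single chart, with $\|u_j\|_{C^1}<\delta/4$ and $S(u_j)\to0$. By Proposition 3.3, a further subsequence converges in $\mathcal B$ to some $u_\infty$. Passing to the limit in (1.4) shows that $\Sigma_\infty:=f_{u_\infty}(M)$ is critical. All graphs in one chart are isotopic, so (c) follows. ∎

## 4 Gradient flows for various energies

*Proof of Theorem 1.1.* We verify (E1)–(E3).

**Compactness.** Let $m=1$. For curves of length one parametrised by arc length, a bound on $\mathcal E$ gives two estimates.

- It gives a uniform bi-Lipschitz bound. See the proof of [18, Theorem 1.1], which draws on [19, Theorem 2.3], [8, Proposition 2.7] and [9, Proposition 2.1].
- It gives a uniform bound in $\mathcal B$. See [3, Theorem 1.1], [8, Theorem 1.1] and [9, Theorem 1].

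So such curves subconverge in $C^1$, up to translations, to an embedding. By Fatou's lemma, and because no closed curve has zero energy, $\mathcal E$ has a positive infimum on curves of length one. Since $\mathcal E$ is homogeneous of negative degree, a bound on $\mathcal F$ bounds the length above and below. This proves (E2).

In alternative 4 we use [21, Theorem 1.4]. It states that a closed $C^1$-submanifold with $\mathcal E\le\Lambda$ is a $C^{1,1-2m/q}$-graph in every ball of radius $r_0$ centred on it, where $r_0>0$ and the norm of the graph depend only on $\Lambda,m,n,q$. With the volume bound and connectedness, this bounds the diameter. The Arzelà–Ascoli theorem then gives (E2); see also [16].

**The form (3.1).** In each case, the integral in (3.1) is the contribution of parameters within a small distance $d_0$ of each other. The term $G$ is the rest of $\mathcal E$ together with the volume term. We choose $d_0$ and the radius of $\mathcal U$ small, depending on $f_*$ and $N$. The operator $L(f)$ will be a real analytic function of values, derivatives and divided differences of $f$, and of averages of $|f'|$. These quantities stay in a compact set on which no denominator vanishes. So $L$ and $DL$ are bounded.

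In each case we check three facts:

- **(α)** $\|f\|_{C^1}+\|Rf\|_{L^\varrho(\nu)}$ is equivalent to $\|f\|_{\mathcal B}$ for $f\in C^1$;
- **(β)** $|L(f)r|\ge c|r|$ whenever $r=\Pi r$;
- **(γ)** $|(1-\Pi)R\eta|\le\omega\|\eta\|_{C^1}$ for sections $\eta$ of $N$, with a fixed $\omega\in L^\varrho(\nu)$.

By (β) and (γ), $|R\eta|\le C|L(f)R\eta|+C\omega\|\eta\|_{C^1}$. Then (α) gives (3.2). The upper bound in (α) always follows by writing $Rf$ as an average of differences of $df$ and using Jensen's inequality. For the lower bound we estimate second differences by $Rf$ and apply Lemma A.1.

*Tangent-point energies.* Let $d=d(x,y)$ be the distance on $M$. Put $Z:=\{0<d\le d_0\}$, $d\nu:=d^{-p}dx\,dy$, and
$$Rf:=f(y)-f(x)-df_x(\exp_x^{-1}y),\qquad L(f):=\Big(\frac{d^p\,J_f(x)J_f(y)}{|f(y)-f(x)|^p}\Big)^{1/q}P_f^\perp(x).$$
Note that $p=m+(1+s)q$. In coordinates,
$$f(x+h)-2f(x)+f(x-h)=Rf(x,x+h)+Rf(x,x-h)+O(\|f\|_{C^1}|h|^2),$$
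which gives (α). With $\Pi=\Pi_x$, (β) is transversality. For $\eta=\Pi\eta$ the product rule gives
$$(1-\Pi_x)R\eta=(R\Pi)\eta(x)+(\Pi_y-\Pi_x)(\eta(y)-\eta(x)).$$
So (γ) holds with $\omega=Cd^2$, which lies in $L^q(\nu)$ since $s<1$. The term $G$ is of class $C^1$ on $\mathcal U$, with bounded derivative.

*Menger curvatures.* A triple of distinct parameters in an arc of length $d_0$ is, in exactly one of its six orders, of the form $(x+v,x,x+w)$ with $v<0<w$ and $w-v\le d_0$. Put $a_v:=(f(x+v)-f(x))/v$. The wedge product in (1.2) has norm $|vw|\,|a_v\wedge(a_w-a_v)|$. So we take
$$d\nu:=6|vw|^{q-p}(w-v)^{-p}\,dx\,dv\,dw,\qquad Rf:=a_w-a_v,\qquad L(f)r:=\zeta\;a_v\wedge r,$$
where $\zeta>0$ collects the speeds and the remaining divided differences.

Since $q-p>-1$, the push-forward of $\nu$ under $h=w-v$ is a multiple of $h^{-1-sq}dx\,dh$. This gives the upper bound in (α). For the lower bound, integrate the identity
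$$Rf(x;v,2w)-Rf(x;v,w)=\frac{f(x+2w)-2f(x+w)+f(x)}{2w}$$
over $v\in(-2w,-w)$. With $\Pi=\Pi_x$, (β) holds because $a_v$ is close to $f_*'(x)$. For a section $\eta$,
$$(1-\Pi_x)\frac{\eta(x+v)-\eta(x)}v=\frac{\Pi_{x+v}-\Pi_x}v\,\eta(x+v)=\Pi_x'\eta(x)+O(\|\eta\|_{C^1}|v|).$$
This gives (γ) with $\omega=C(w-v)$.

In every remaining triple, at most one pair of parameters is closer than $d_0/2$. Let $v$ be the difference of the closest pair. The integrand is then the integrable weight $|v|^{q-p}$ times a $C^1$-function of $a_v$ and of values of $f$ and $f'$. So $G$ is again of class $C^1$, with bounded derivative.

*O'Hara's energies.* Put $Z:=\{(x,w):0<|w|\le d_0\}$, $d\nu:=|w|^{-\alpha p}dx\,dw$ and $H:=L^2([0,1]^2,\mathbb R^n)$. With $x_i:=x+\theta_iw$, let
$$Rf(x,w)(\theta_1,\theta_2):=f'(x_2)-f'(x_1).$$
Let $\ell:=\int_0^1|f'(x_1)|\,d\theta_1$ and $k:=|\int_0^1f'(x_1)\,d\theta_1|$. On $Z$, the bracket in (1.1) equals $|w|^{-\alpha}(k^{-\alpha}-\ell^{-\alpha})$. The quotient $(k^{-\alpha}-\ell^{-\alpha})/(\ell^2-k^2)$ extends to a positive analytic function of $k,\ell>0$, and
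$$\ell^2-k^2=\iint_{[0,1]^2}\frac{|f'(x_1)\wedge Rf|^2}{|f'(x_1)||f'(x_2)|+\langle f'(x_1),f'(x_2)\rangle}\,d\theta_1d\theta_2 .$$
So (3.1) holds with $\varrho=2p$ and $L(f)r=\zeta\,f'(x_1)\wedge r$, for a positive weight $\zeta$.

We have $\alpha p=1+s\varrho$. The mean of $Rf$ over $\{\theta_1<\frac12<\theta_2\}$ is $\frac2w\big(f(x+w)-2f(x+\frac w2)+f(x)\big)$. This gives (α). Take $\Pi=\Pi_{x_1}$, acting pointwise in $(\theta_1,\theta_2)$. Then (β) is transversality, and (γ) with $\omega=C|w|$ follows from $(1-\Pi)\eta'=\Pi'\eta$. The term $G$ is Lipschitz, because $d_f$ depends Lipschitz continuously on $f\in C^1$.

**Differentiability.** In alternatives 2–4, both terms of (3.1) are of class $C^1$ on $\mathcal U\cap\mathcal B$, which gives (E1). In alternative 1, (E1) is [18, Theorem 5.1]. Theorem 3.1 now applies. ∎

## 5 The non-degenerate flows are unique, smooth and convergent

*Proof of Theorem 1.2.* Here $\mathcal B=H^{1+s}$ with $s>\frac12$. For $q=2$, the formulas of Section 4 show that $G$ and $L$ are real analytic on $\mathcal U$, with bounded derivatives of each order.

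The bundle $N$ over the circle is orientable, hence trivial. Fix a smooth orthonormal frame $(e_a)$, and identify sections with their coefficient vectors. Then $\langle\xi,\eta\rangle_u=\int\langle A\xi,\eta\rangle\,dx$, where $A=A(x,u,u')$ is smooth, symmetric and uniformly positive definite. Equation (3.5) reads
$$A\dot u+D\mathcal F(u)=0\quad\text{in }\mathcal B^*.\tag{5.1}$$
On bounded subsets of $\mathcal B$ in the chart,
$$D^2\mathcal F(u)(\eta,\eta)=2\|L(f_u)R\eta\|_{L^2(\nu)}^2+O(\|\eta\|_{\mathcal B}\|\eta\|_{C^1}).$$
So (3.2) and (2.1) give the Gårding inequality
$$D^2\mathcal F(u)(\eta,\eta)\ge c\|\eta\|_{\mathcal B}^2-C_0\|\eta\|_2^2.\tag{5.2}$$

Let $\tau_hw:=w(\cdot+h)$ act on coefficient vectors, and put $\mathcal F_h(w):=\mathcal F\big(f_\circ(\cdot+h)+\sum_aw^ae_a(\cdot+h)\big)$. This is smooth in $(h,w)$, and $\mathcal F_h(\tau_hw)=\mathcal F(w)$. Hence
$$D\mathcal F_h(\tau_hu)=\tau_hD\mathcal F(u).\tag{5.3}$$

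**Claim 1.** *If $u\in\mathcal K$ and $\mathcal F(u)\le\Lambda$, then $\|u\|_{H^2}\le C(1+S(u))^{(1-s)/(1+s)}$.*

Put $\eta:=\tau_hu-u$ and $\kappa:=\|\eta\|_{\mathcal B}/|h|$. We have $\|\eta\|_{H^s}\le C|h|$, so $\|\eta\|_{H^1}\le C|h|\kappa^{1-s}$ by interpolation. By (5.2) and (5.3),
$$c\|\eta\|_{\mathcal B}^2-C\|\eta\|_2^2\le(D\mathcal F(\tau_hu)-D\mathcal F(u))\eta\le D\mathcal F(u)(\tau_{-h}\eta-\eta)+C|h|\,\|\eta\|_{\mathcal B}.$$
Thus $\kappa^2\le C(S(u)\kappa^{1-s}+\kappa+1)$. Letting $h\to0$ gives $\|u\|_{H^{2+s}}\le C(1+S(u))^{1/(1+s)}$. Interpolating with the bound in $H^{1+s}$ proves the claim.

**Claim 2.** *Let $u_1,u_2$ be solutions in $\mathcal K$ on $[t_0,t_1]$, with energy at most $\Lambda$. Put $\eta:=u_1-u_2$ and $b:=1+\|\dot u_1\|_2+\|\dot u_2\|_2$. Then*
$$\sup_t\|\eta\|_2^2+\int_{t_0}^{t_1}\|\eta\|_{\mathcal B}^2\,dt\le C\exp\Big(C\int_{t_0}^{t_1}b^2dt\Big)\|\eta(t_0)\|_2^2.$$

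Let $A_i:=A(x,u_i,u_i')$ and $y:=\frac12\int\langle A_1\eta,\eta\rangle\,dx$. The time derivative of $A_1$ contains $\dot u_1'$, which we integrate by parts in $x$. To justify this, mollify $u_1$ in $x$ and use that $u_1\in L^2_tH^2_x$ by Claim 1 and (3.5). We find that $y$ is absolutely continuous, with
$$\dot y\le\int\langle A_1\dot\eta,\eta\rangle\,dx+C\|\dot u_1\|_2\big((1+\|u_1''\|_2)\|\eta\|_\infty^2+\|\eta\|_2\|\eta\|_{C^1}\big).$$
By (5.1), $A_1\dot\eta=-(D\mathcal F(u_1)-D\mathcal F(u_2))-(A_1-A_2)\dot u_2$. With (5.2) and Claim 1 we obtain
$$\dot y+c\|\eta\|_{\mathcal B}^2\le Cb\,\|\eta\|_2\|\eta\|_{\mathcal B}+Cb^{2/(1+s)}\|\eta\|_\infty^2 .$$
Insert $\|\eta\|_\infty\le C\|\eta\|_2^{1-\vartheta}\|\eta\|_{\mathcal B}^\vartheta$ with $\vartheta=\frac1{2(1+s)}$, and use Young's inequality. The last term becomes a small multiple of $\|\eta\|_{\mathcal B}^2$ plus $Cb^{4/(1+2s)}\|\eta\|_2^2$. Since $s>\frac12$, we arrive at $\dot y+c\|\eta\|_{\mathcal B}^2\le Cb^2y$. Gronwall's lemma proves the claim.

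By Lemma 2.2, two solutions that agree at one time lie in a common chart shortly afterwards. So Claim 2 proves **uniqueness**.

Next, let $I\subset(0,\infty)$ be an open interval on which the solution stays in one chart. Apply Claim 2 to $u(\cdot+h)$ and $u$, starting from a time at which $u$ is differentiable in $L^2$. This gives
$$\dot u\in L^\infty_{\rm loc}(I,L^2)\cap L^2_{\rm loc}(I,\mathcal B).\tag{5.4}$$
The chain rule now yields $\frac d{dt}\mathcal F(u)=-\|\dot u\|_u^2$ for $t>0$. The energy is continuous at $t=0$, by (1.5) and lower semicontinuity. So **equality holds in (1.5)**.

**Claim 3.** *$u\in C^\infty(I,\mathcal B)$.*

All bounds in this step are local in $I$. Put $\mathcal X:=L^\infty(\mathcal B)\cap H^1(L^2)$. Suppose $z\in\mathcal X$ solves
$$A\dot z+Bz=\Phi+\Theta,\qquad\|\Theta\|_2\le C\|z\|_{\mathcal B}+\kappa,$$
where $\kappa$ is bounded in $L^2_t$, and $B(t)$ is a bounded symmetric form that satisfies (5.2). We use two energy estimates.

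- **(I)** Suppose $\dot A$ is bounded, $\Phi$ is bounded in $L^2(\mathcal B^*)$, and $z$ is bounded in $L^2(L^2)$. Testing with $z$ times a cut-off in $t$ bounds $z$ in $L^\infty(L^2)\cap L^2(\mathcal B)$.
- **(II)** Suppose $z\in H^1(\mathcal B)$ is bounded in $L^\infty(L^2)\cap L^2(\mathcal B)$, $\|\dot B\|$ is bounded in $L^1_t$, and $\Phi$ is bounded in $H^1(\mathcal B^*)$. Then $z$ is bounded in $\mathcal X$. Indeed, for large $C_1$, the quantity $y:=B(z,z)-2\Phi(z)+C_1$ is comparable to $1+\|z\|_{\mathcal B}^2$. Testing with $\dot z$ gives $\dot y+c\|\dot z\|_2^2\le\gamma y$, with $\gamma$ and $y$ bounded in $L^1_t$.

Let $D_h$ be the difference quotient in time. The function $z=D_hu$ solves such an equation, with $\Phi=0$, with $\Theta=-(D_hA)\dot u(\cdot+h)$, and with $B$ the mean of $D^2\mathcal F$ over the segment from $u(t)$ to $u(t+h)$. By (5.4), estimate (II) applies. So $\dot u\in\mathcal X$.

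Suppose now that $\partial_t^iu\in\mathcal X$ for all $i\le j$, where $j\ge1$. Put $w:=\partial_t^ju$ and $B:=D^2\mathcal F(u)$. Differentiating (5.1) $j$ times shows that $A\dot w+Bw$ is a linear combination of terms of two types:

- $D^{l+1}\mathcal F(u)(\partial_t^{k_1}u,\dots,\partial_t^{k_l}u,\,\cdot\,)$ with $l\ge2$ and $1\le k_i<j$;
- $(\partial_t^iA)\,\partial_t^{j+1-i}u$ with $1\le i\le j$.

Apply $D_h$ and put $z:=D_hw$. Let $\Phi$ collect the quotients of the first type together with $-(D_hB)w(\cdot+h)$. Let $\Theta$ collect those of the second type together with $-(D_hA)\dot w(\cdot+h)$. Since $\mathcal B\hookrightarrow C^1$, $\Phi$ is bounded in $L^\infty(\mathcal B^*)$, and
$$\|\Theta\|_2\le C(1+\|z\|_{\mathcal B}+\|\dot w(\cdot+h)\|_2).$$
So (I) gives $\dot w\in L^\infty(L^2)\cap L^2(\mathcal B)$. Each term of $\dot\Phi$ contains at most one derivative of $u$ of order $j+1$. Hence $\Phi$ is bounded in $H^1(\mathcal B^*)$, and (II) gives $\dot w\in\mathcal X$. The claim follows by induction.

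**Claim 4.** *$u\in C^\infty(I\times\mathbb R/\mathbb Z)$.*

We use a parameter trick in the spirit of Angenent [2]. Suppose that $u\in C^\infty(I,H^{k+s})$ for some $k\ge1$. Then
$$g:=D\mathcal F(u)+C_0u=-A\dot u+C_0u\in C^\infty(I,H^{k-1+s}).$$
By (5.3), $w=\tau_hu$ solves $D\mathcal F_h(w)+C_0w=\tau_hg$. By (5.2), the linearisation at $h=0$ is an isomorphism $\mathcal B\to\mathcal B^*$. So, locally, $\tau_hu(t)$ is a smooth function of $(h,\tau_hg(t))\in\mathbb R\times\mathcal B^*$. The map $(h,t)\mapsto\tau_hg(t)\in\mathcal B^*$ has continuous derivatives of order up to $k$ in $h$ and of all orders in $t$. Hence so does $(h,t)\mapsto\tau_hu(t)\in\mathcal B$. This means $u\in C^\infty(I,H^{k+1+s})$. Induction proves **smoothness**.

**Claim 5.** *The flow converges.*

We follow Simon's method, which was used for a Hilbert gradient flow of knots in [11]. Take $t_j$, $u_j$ and $u_\infty$ from Step 6 of Section 3, and put $\mathcal F_\infty:=\mathcal F(u_\infty)=\lim_{t\to\infty}\mathcal F(\Sigma_t)$.

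The functional $\mathcal F$ is analytic. By (5.2), its Hessian $\mathcal B\to\mathcal B^*$ is Fredholm of index zero. For such functionals the Łojasiewicz–Simon inequality holds near a critical point [10; 12, Theorem 1]. That is, there is $\theta\in(0,\frac12]$ such that
$$|\mathcal F(u)-\mathcal F_\infty|^{1-\theta}\le C\|D\mathcal F(u)\|_{\mathcal B^*}\le CS(u)\tag{5.5}$$
for $u$ close to $u_\infty$ in $\mathcal B$.

The outer inequality in (5.5) extends to all $u$ with $\mathcal F(u)\le\Lambda$ in a $C^1$-neighbourhood $\mathcal V$ of $u_\infty$. If $S(u)\ge1$, it is trivial. If $S(u)\le1$, then Proposition 3.3 and (2.1) show that $u$ is close to $u_\infty$ in $\mathcal B$.

Translate the flow so that it passes through $u_j$ at time $t_j$. If it reaches the level $\mathcal F_\infty$, it is stationary from then on. Otherwise, while it stays in $\mathcal V$, (3.5) and (5.5) give $-\frac d{dt}(\mathcal F(u)-\mathcal F_\infty)^\theta\ge c\|\dot u\|_2$. Hence
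$$\int_{t_j}^t\|\dot u\|_2\,dt'\le C(\mathcal F(u_j)-\mathcal F_\infty)^\theta .$$
For large $j$, (2.1) shows that the flow never leaves $\mathcal V$. So $u(t)$ converges in $L^2$, and hence in $C^1$, to some $\hat u$.

Along a sequence of times with $S(u(t))\to0$, the convergence holds in $\mathcal B$. Thus $\hat u$ is critical and $\mathcal F(\hat u)=\mathcal F_\infty$. Finally, Lemma 3.2 gives
$$c\|u(t)-\hat u\|_{\mathcal B}^2\le\mathcal F(u(t))-\mathcal F_\infty+C\|u(t)-\hat u\|_{C^1}\to0 .\qquad∎$$

## Appendix A. Two facts on Sobolev–Slobodeckiĭ spaces

Let $w$ be continuous and either periodic or compactly supported in $\mathbb R^m$. Let $0<s<1<\varrho<\infty$ and $d_0>0$.

**Lemma A.1** ([22, Section 2.5.12]). *The norm $\|w\|_{W^{1+s,\varrho}}$ is equivalent to*
$$\|w\|_{L^\varrho}+\Big(\int_{|h|\le d_0}\frac{\|w(\cdot+h)-2w+w(\cdot-h)\|_{L^\varrho}^\varrho}{|h|^{m+(1+s)\varrho}}\,dh\Big)^{1/\varrho},$$
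*and $w\in W^{1+s,\varrho}$ if and only if this expression is finite.*

On a manifold we apply this to $\chi f$ for cut-off functions $\chi$. This changes second differences only by $O(\|f\|_{C^1}|h|^2)$.

**Lemma A.2.** *Suppose that $\|w\|_{W^{1+s,\varrho}}\le K$, and that $\|w(\cdot+he_j)-w\|_{W^{1+s,\varrho}}\le K|h|^{\varepsilon_0}$ for $|h|\le d_0$ and all coordinate directions $e_j$. Then $\|w\|_{W^{1+s+\varepsilon,\varrho}}\le CK$ for $0<\varepsilon<\min\{\varepsilon_0,1-s\}$.*

*Proof.* Let $\Delta_k$ be the Littlewood–Paley projection to frequencies $|\xi|\sim2^k$. Split this annulus smoothly into $m$ pieces, with $|\xi_j|\sim2^k$ on the $j$-th piece. For $h$ a small fixed multiple of $2^{-k}$, the symbol $e^{ih\xi_j}-1$ is bounded away from zero on that piece. Hence
$$\|\Delta_kw\|_{L^\varrho}\le C\sum_j\|\Delta_k(w(\cdot+he_j)-w)\|_{L^\varrho}\le CK2^{-k(1+s+\varepsilon_0)} .$$
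Now sum over $k$, using $W^{1+s+\varepsilon,\varrho}=B^{1+s+\varepsilon}_{\varrho,\varrho}$. ∎

## References

1. L. Ambrosio, N. Gigli, G. Savaré, *Gradient flows in metric spaces and in the space of probability measures*, 2nd ed., Birkhäuser, 2008.
2. S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990).
3. S. Blatt, Boundedness and regularizing effects of O'Hara's knot energies, *J. Knot Theory Ramifications* 21 (2012).
4. S. Blatt, The energy spaces of the tangent point energies, *J. Topol. Anal.* 5 (2013).
5. S. Blatt, The gradient flow of O'Hara's knot energies, *Math. Ann.* 370 (2018).
6. S. Blatt, C. Hopper, N. Vorderobermeier, A minimising movement scheme for the $p$-elastic energy of curves, *J. Evol. Equ.* 22 (2022).
7. S. Blatt, Ph. Reiter, Stationary points of O'Hara's knot energies, *Manuscripta Math.* 140 (2013).
8. S. Blatt, Ph. Reiter, Regularity theory for tangent-point energies: the non-degenerate sub-critical case, *Adv. Calc. Var.* 8 (2015).
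9. S. Blatt, Ph. Reiter, Towards a regularity theory for integral Menger curvature, *Ann. Acad. Sci. Fenn. Math.* 40 (2015).
10. R. Chill, On the Łojasiewicz–Simon gradient inequality, *J. Funct. Anal.* 201 (2003).
11. E. Döhrer, N. Freches, Convergence of gradient flows on knotted curves, preprint, 2025.
12. P. Feehan, M. Maridakis, Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces, *J. Reine Angew. Math.* 765 (2020).
13. N. Freches, H. Schumacher, D. Steenebrügge, H. von der Mosel, On the Palais–Smale condition in geometric knot theory, arXiv:2505.02719.
14. Z.-X. He, The Euler–Lagrange equation and heat flow for the Möbius energy, *Comm. Pure Appl. Math.* 53 (2000).
15. J. Knappmann, H. Schumacher, D. Steenebrügge, H. von der Mosel, A speed preserving Hilbert gradient flow for generalized integral Menger curvature, *Adv. Calc. Var.* 16 (2023).
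16. S. Kolasiński, P. Strzelecki, H. von der Mosel, Compactness and isotopy finiteness for submanifolds with uniformly bounded geometric curvature energies, *Comm. Anal. Geom.* 26 (2018).
17. C.-C. Lin, H. Schwetlick, On a flow to untangle elastic knots, *Calc. Var. Partial Differential Equations* 39 (2010).
18. H. Matt, D. Steenebrügge, H. von der Mosel, Banach gradient flows for various families of knot energies, arXiv preprint, April 2022.
19. J. O'Hara, Family of energy functionals of knots, *Topology Appl.* 48 (1992).
20. G. Savaré, Regularity results for elliptic equations in Lipschitz domains, *J. Funct. Anal.* 152 (1998).
21. P. Strzelecki, H. von der Mosel, Tangent-point repulsive potentials for a class of non-smooth $m$-dimensional sets in $\mathbb R^n$. Part I, *J. Geom. Anal.* 23 (2013).
22. H. Triebel, *Theory of function spaces*, Birkhäuser, 1983.
23. C. Yu, C. Brakensiek, H. Schumacher, K. Crane, Repulsive surfaces, *ACM Trans. Graph.* 40 (2021).
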